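\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\tp}{\mathrm{top}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\large On extensions of convex functions\\
in superreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A41; Secondary 46B26, 46B20, 03E02}

\keywords{Convex function, extension, superreflexive space, twisted Hilbert space, nonseparable Banach space}

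\begin{abstract}
A continuous convex function on a closed subspace $Y$ of a reflexive
Banach space $X$ is known to have a continuous convex extension to $X$
whenever $Y$ or $X/Y$ is separable. We prove that without separability
the extension can fail even if $X$ is uniformly convex and both $Y$ and
$X/Y$ are isomorphic to the Hilbert space $\ell_2(\omega_1)$. Moreover,
every nonseparable superreflexive space is the subspace in one
superreflexive counterexample and the quotient in another, and every
nonseparable reflexive space is the quotient in a reflexive
counterexample.
\end{abstract}

\maketitle

\markboth{Extensions of convex functions}{Extensions of convex functions}

\section*{Introduction}

Let $Y$ be a closed subspace of a real Banach space $X$. The couple
$(X,Y)$ is said to have the {\em CE-property} (see \cite{DV1}) if every
continuous convex function on $Y$ is the restriction of a continuous
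convex function on $X$. The problem of describing such couples is one of
the two questions studied by Vesel\'y and Zaj\'\i\v cek in \cite{VZ}.
Apart from the trivial case of a complemented subspace, the CE-property
is known to hold in the following situations.
\begin{enumerate}
\item[(A)] $X/Y$ is separable (Borwein, Montesinos and Vanderwerff
\cite[Corollary~4.10]{BMV}; see \cite{VZ} for an elementary proof).
\item[(B)] $Y$ is separable and $X$ is reflexive or, more generally, has
the separable complementation property (De Bernardi and Vesel\'y
\cite{DV2}).
\item[(C)] $X$ is a $c_0(\Gamma)$-sum or an $\ell_p(\Gamma)$-sum
($1<p<\infty$) of separable spaces and $Y$ is arbitrary, or $Y$ is a
weak$^*$-closed subspace of $X=\ell_1(\Gamma)$ (De Bernardi \cite{DB}).
\end{enumerate}
On the other hand, $(\ell_\infty,c_0)$ fails the CE-property. This and
all the other Banach space counterexamples known to us (see the list at
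the end of \cite{DV3}) have a common linear cause: some weak$^*$-null
sequence in $Y^*$ does not extend to a weak$^*$-null sequence in $X^*$.
This never happens if $X$ is weakly compactly generated
\cite[Proposition~2.2]{CT}. We are thus led to two questions.
\begin{enumerate}
\item[(Q1)] Does $(X,Y)$ have the CE-property whenever $X$ is reflexive,
or at least uniformly convex?
\item[(Q2)] For such $X$, can separability in (A) or (B) be replaced by
a weaker assumption on the same space?
\end{enumerate}

Section~2 answers (Q1) in the negative, with a very simple function
(Theorem~\ref{T:twisted} and Corollary~\ref{C:twisted}).

{\em Let $Y$ be the Hilbert sum of a sequence of copies of
$\ell_2(\omega_1)$. There is a superreflexive space $X\supset Y$, with
$X/Y$ isomorphic to $\ell_2(\omega_1)$, such that the function
\[
f(y)=\sum_{n=1}^\infty\|y_n\|^{2n},\qquad y=(y_n)\in Y,
\]
has no continuous convex extension to $X$.}

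\noindent
It has no d.c.\ extension (that is, no extension which is a difference
of two continuous convex functions) and no continuous quasiconvex
extension either. The density of $X$ is the smallest possible. The
example also shows that sequences cannot replace nets in the dual
characterization of the CE-property given in \cite{BMV}.

In Section~3 we settle (Q2) for superreflexive spaces by proving the
converses of both (A) and (B) (Theorem~\ref{T:super}).

{\em For a superreflexive space $E$, the following are equivalent: $E$
is separable; every couple $(X,Y)$ with $X$ superreflexive and $Y$
isomorphic to $E$ has the CE-property; every couple $(X,Y)$ with $X$
superreflexive and $X/Y$ isomorphic to $E$ has the CE-property.}

\noindent
Section~4 gives the converse of (A) in the class of all reflexive spaces
(Theorem~\ref{T:refl}). Counterexamples in which only the {\em quotient}
is reflexive were available before: it suffices to take an
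uncomplemented copy of $c_0$ with a reflexive quotient, as in \cite{JL}
or \cite{CGPY}. There $X$ is not even weakly compactly generated.

All the results are proved in ZFC. They rest on one tree of finite sets
of countable ordinals, defined by means of Todor\v cevi\'c's colouring
\cite{T}. (This colouring was applied to Banach spaces already by Shelah
and Stepr\=ans \cite{SS}.) The analytic part of Section~2 adapts to this
tree the constructions of twisted Hilbert spaces due to Enflo,
Lindenstrauss and Pisier \cite{ELP} and to Kalton and Peck \cite{KP}.
The closest linear result we know is Kalton's embedding of $\ell_p$,
$1<p<\infty$, into a separable superreflexive space to which some
$C(K)$-valued operator does not extend \cite{K2}. By (A), that couple
does have the CE-property.


\section{Preliminaries}

Throughout, scalars are real, subspaces are closed unless they are said
to be dense, and operators are bounded and linear. We write $B_X$ for
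the closed unit ball of $X$, $\one_A$ for the indicator of a set $A$,
and $\omega_1$ for the set of countable ordinals. The space
$c_{00}(\Gamma)$ of finitely supported functions on $\Gamma$ carries the
norm $\|\cdot\|$ and the inner product of $\ell_2(\Gamma)$. A Banach
space is {\em superreflexive} if and only if it has an equivalent
uniformly convex norm \cite{E}. This property passes to subspaces,
quotients, duals and finite direct sums. A function is {\em quasiconvex}
if its sublevel sets are convex.

\begin{definition}\label{D:null}
A sequence $\{p_n\}$ of seminorms on a Banach space $Y$ is {\em null} if
$p_n(y)\to0$ for each $y\in Y$, and $p_n\le C\|\cdot\|$ for some $C>0$
and all $n$.
\end{definition}

For such a sequence, $\sum_n p_n^{2n}$ is a continuous convex function.
Indeed, given $y\in Y$, we have $p_n\le\frac12$ on $y+\frac1{4C}B_Y$ for
all large $n$, so the series converges locally uniformly. The next lemma
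will be our only source of nonextendability.

\begin{lemma}\label{L:crit}
Let $Y$ be a subspace of a Banach space $X$, let $\{p_n\}$ be a null
sequence of seminorms on $Y$, and put $f=\sum_n p_n^{2n}$. Assume that
for each $R>0$ there are points $x_\alpha\in X$ $(\alpha<\omega_1)$ with
the following property.
\begin{enumerate}
\item[$(*)$] For every uncountable $S\subset\omega_1$ and every
$n\in\N$, the set $\conv\{x_\alpha:\alpha\in S\}+B_X$ contains a point
$y\in Y$ with $p_n(y)\ge R$.
\end{enumerate}
Then no continuous quasiconvex function on $X$ majorizes $f$ on $Y$. In
particular, $f$ has no continuous convex, continuous quasiconvex or
d.c.\ extension to $X$.
\end{lemma}

\begin{proof}
Let $g$ be such a majorant. Choose $\ep>0$ and $m\in\N$ with $g\le m$ on
$\ep B_X$, and take the points $x_\alpha$ for $R=4/\ep$. After enlarging
$m$, the set $S=\{\alpha: g(\ep x_\alpha)\le m\}$ is uncountable. Given
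$n$, let $y=x+u$ be as in $(*)$, where
$x\in\conv\{x_\alpha:\alpha\in S\}$ and $u\in B_X$. Then
\[
4^n\le f\bigl(\tfrac{\ep}{2}y\bigr)\le
g\bigl(\tfrac12\ep x+\tfrac12\ep u\bigr)\le m,
\]
which is absurd for large $n$. For d.c.\ extensions we argue as in
\cite[Theorem~4.1]{VZ}. If $g_1,g_2$ are continuous and convex and
$g_1-g_2$ extends $f$, take a continuous affine $a\le g_2$. Then $g_1-a$
is a continuous convex majorant of $f$.
\end{proof}

Let $P=\{(\alpha,\beta):\alpha<\beta<\omega_1\}$.

\begin{theorem}[Todor\v cevi\'c \cite{T}]\label{T:tod}
For every set $\Sigma$ of cardinality $\aleph_1$ there is a mapping
$c\colon P\to\Sigma$ such that $c(P\cap S^2)=\Sigma$ for each
uncountable $S\subset\omega_1$.
\end{theorem}

\begin{notation}\label{N:tree}
Let $\Sigma$ be the set of all finite sequences
$t=(n;\alpha_1,\dots,\alpha_j)$, where $n\in\N$, $j\ge0$ and
$\alpha_1<\dots<\alpha_j<\omega_1$. We call $n$ the {\em label} of $t$,
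and we write
\[
|t|=j,\qquad [t]=\{\alpha_1,\dots,\alpha_j\},\qquad
t|i=(n;\alpha_1,\dots,\alpha_i)\quad(0\le i\le j),
\]
and $\tp(t)=\alpha_j$ if $j\ge1$. Fix $c\colon P\to\Sigma$ as in
Theorem~\ref{T:tod}. Let $T$ consist of those $t\in\Sigma$ with
$|t|\ge1$ for which
\[
c(\alpha_i,\alpha_l)=t|(i-1)\qquad\text{whenever }1\le i<l\le|t|.
\]
The elements of $T$ are called {\em nodes}. We also use the following
notation.
\begin{itemize}
\item $T_n$ is the set of nodes with label $n$. It contains every
$(n;\alpha)$, so it has cardinality $\aleph_1$.
\item $s\preceq t$ means that $s=t|i$ for some $1\le i\le|t|$. For
$t\in T$, the set $\widehat t=\{s:s\preceq t\}$ is contained in $T$, and
we call it a {\em path}.
\item $\pi\colon c_{00}(T)\to c_{00}(\omega_1)$ is the linear mapping
\[
(\pi v)(\alpha)=\sum_{s\in T,\ \tp(s)=\alpha}v(s).
\]
\end{itemize}
\end{notation}

The point of this definition is that $T$ has long paths inside every
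uncountable set, although two paths use almost disjoint sets of ordinals
once they have separated.

\begin{lemma}\label{L:tree}\
\begin{enumerate}
\item[(a)] For every uncountable $S\subset\omega_1$ and every $n\in\N$
there are $\alpha_1<\alpha_2<\dots$ in $S$ such that
$(n;\alpha_1,\dots,\alpha_j)\in T$ for all $j\in\N$.
\item[(b)] If $t\in T$ and $\alpha<\beta$ belong to $[t]$, then
$c(\alpha,\beta)$ has the same label as $t$, and
$[c(\alpha,\beta)]=\{\gamma\in[t]:\gamma<\alpha\}$.
\item[(c)] Given $t,t'\in T$, there is at most one pair $(s,s')$ such
that $s\preceq t$, $s'\preceq t'$, $s\ne s'$ and $\tp(s)=\tp(s')$.
\item[(d)] If $v\in c_{00}(T)$ is supported in a union of at most $N$
paths, then $\|\pi v\|\le\|v\|+N^2\|v\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For every uncountable $S$ and every $\sigma\in\Sigma$ there is
$\alpha\in S$ for which
\[
S(\alpha,\sigma):=\{\beta\in S:\beta>\alpha,\ c(\alpha,\beta)=\sigma\}
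\]
is uncountable. Otherwise we could recursively choose $\gamma_\xi\in S$
($\xi<\omega_1$) greater than all elements of
$\bigcup_{\zeta<\xi}\bigl(\{\gamma_\zeta\}\cup S(\gamma_\zeta,\sigma)\bigr)$,
and $c$ would omit the value $\sigma$ on the pairs from
$\{\gamma_\xi:\xi<\omega_1\}$. Now put $S_0=S$ and choose successively
$\alpha_i\in S_{i-1}$ so that
\[
S_i:=S_{i-1}\bigl(\alpha_i,(n;\alpha_1,\dots,\alpha_{i-1})\bigr)
\]
is uncountable. Since $\alpha_l\in S_i$ for $l>i$, this sequence works.

(b) restates the definition of $T$.

(c) Let $(s,s')$ be such a pair, with common top $\alpha$. If
$[t]\cap[t']$ contained some $\beta>\alpha$, then both $s$ and $s'$
would arise by appending $\alpha$ to $c(\alpha,\beta)$, so $s=s'$. Hence
$\alpha=\max([t]\cap[t'])$, and this determines $s$ and $s'$.

(d) Let $U$ be the union, and let $U_0$ be the set of those $s\in U$
which have the same top as another element of $U$. By (c), $U_0$ has at
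most $N^2$ elements. Thus $\|\pi(v\one_{U_0})\|\le N^2\|v\|_\infty$,
while $\|\pi(v\one_{U\setminus U_0})\|=\|v\one_{U\setminus U_0}\|$.
\end{proof}

The remaining three lemmas are versions of known facts, in the form in
which we need them. The first is the Hilbert space case of a theorem of
Kalton \cite{K1}. A mapping $\phi$ is {\em homogeneous} if
$\phi(\lambda x)=\lambda\phi(x)$ for all $\lambda\in\R$.

\begin{lemma}\label{L:kalton}
Let $V$ be a dense linear subspace of a Hilbert space $H$, and let
$\kappa>0$. Let $\phi\colon V\to\R$ be homogeneous and bounded on $B_V$,
and let
\[
|\phi(x+x')-\phi(x)-\phi(x')|\le\kappa(\|x\|+\|x'\|)\qquad(x,x'\in V).
\]
Then there is $y\in H$ with $|\phi(x)-\langle y,x\rangle|\le8\kappa$ for
all $x\in B_V$.
\end{lemma}

\begin{proof}
Let $\kappa=1$. The function
$y\mapsto\sup_{x\in B_V}|\phi(x)-\langle y,x\rangle|$ is continuous,
convex and coercive, so it attains its minimum $D$ on $H$. Subtracting a
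linear functional from $\phi$, we may assume that it does so at $0$. Put
$A=\{x\in B_V:\phi(x)\ge D-1\}$ and fix $x'\in A$. If
$\langle x',x\rangle>\frac18$ for all $x\in A$, then the odd function
$\phi-\frac12\langle x',\cdot\rangle$ is at most $D-\frac1{16}$ on
$B_V$, contrary to the minimality of $D$. So some $x\in A$ satisfies
$\langle x',x\rangle\le\frac18$, and hence $\|x+x'\|\le\frac32$. Then
$2(D-1)\le\phi(x)+\phi(x')\le\frac32D+2$, that is, $D\le8$.
\end{proof}

The second lemma combines Lindenstrauss' method \cite{L} with the
following theorem of James \cite{J}. If $E$ is superreflexive, there are
$r>1$ and $C_0$ such that $\|\sum a_ix_i\|\le C_0(\sum|a_i|^r)^{1/r}$
for every normalized monotone basic sequence $\{x_i\}$ in $E$ and all
finitely supported $(a_i)$.

\begin{lemma}\label{L:biorth}
Let $E$ be a nonseparable reflexive space, and $\Gamma$ a set of
cardinality $\aleph_1$. There is a biorthogonal system
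$(e_\gamma,e^*_\gamma)_{\gamma\in\Gamma}$ in $E\times E^*$, with
$\|e_\gamma\|=1$ and $\|e^*_\gamma\|\le2$, such that:
\begin{enumerate}
\item[(a)] $(e^*_\gamma(z))_\gamma$ and $(z^*(e_\gamma))_\gamma$ belong
to $c_0(\Gamma)$ for all $z\in E$, $z^*\in E^*$;
\item[(b)] if $E$ is superreflexive, there are integers $q\ge2$ and
$C\ge1$ such that, for all $z\in B_E$ and $z^*\in B_{E^*}$,
\[
\sum_\gamma|e^*_\gamma(z)|^q\le C^q,\qquad
\sum_\gamma|z^*(e_\gamma)|^q\le C^q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\Gamma=\omega_1$. Suppose that $e_\beta,e^*_\beta$ have
been chosen for $\beta<\alpha$. By alternately adding countable norming
sets, we find separable subspaces $U\subset E$ and $V\subset E^*$ which
contain these elements and are $1$-norming for each other. As $E$ is
reflexive and $V\ne E^*$, some unit vector $e_\alpha$ is annihilated by
$V$. Then $\|u\|\le\|u+\lambda e_\alpha\|$ for $u\in U$ and
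$\lambda\in\R$, whence $\mathrm{dist}(e_\alpha,U)\ge\frac12$. Choose
$e^*_\alpha\in U^\perp$ with $e^*_\alpha(e_\alpha)=1$ and
$\|e^*_\alpha\|\le2$. Then also $\|v\|\le\|v+\lambda e^*_\alpha\|$ for
$v\in V$.

The resulting system is biorthogonal. For any
$\alpha_1<\alpha_2<\dots$, both $\{e_{\alpha_i}\}$ and
$\{e^*_{\alpha_i}\}$ are bounded monotone basic sequences in reflexive
spaces, so they are weakly null. This gives (a), because every infinite
set of ordinals contains an increasing sequence. In the superreflexive
case, James' theorem gives $r>1$ and $C$ such that
$\|\sum a_\gamma e_\gamma\|$ and $\|\sum a_\gamma e^*_\gamma\|$ are at
most $C(\sum|a_\gamma|^r)^{1/r}$. By duality, (b) holds for every
$q\ge r/(r-1)$.
\end{proof}

The third lemma follows from Beauzamy's theorem \cite{B}: if one of the
spaces of a Banach couple $(A_0,A_1)$ is superreflexive, then so is the
real interpolation space $(A_0,A_1)_{\theta,2}$ for $0<\theta<1$.

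\begin{lemma}\label{L:interp}
Let $E$ be a superreflexive space, $H$ a Hilbert space,
$w\colon B_{E^*}\to H$ any mapping with bounded range, and $0<\theta<1$.
Put
\[
\rho(y,u)=\sup_{y^*\in B_{E^*}}\bigl|y^*(y)-\langle u,w(y^*)\rangle\bigr|
\qquad(y\in E,\ u\in H).
\]
Then there are a superreflexive space $X$, an operator
$J\colon E\oplus H\to X$ with dense range, and a constant $D$ such that
\begin{equation}\label{E:interp}
\rho(y,u)\le\|J(y,u)\|\le D\,\rho(y,u)^{1-\theta}(\|y\|+\|u\|)^\theta .
\end{equation}
In particular, $y\mapsto J(y,0)$ is an isomorphic embedding.
\end{lemma}

\begin{proof}
Since $\rho$ is a continuous seminorm, $A_1=(E\oplus H)/\ker\rho$ is a
superreflexive Banach space. It is continuously included in its
completion $A_0$ with respect to $\rho$. Let $X$ be the closure of $A_1$
in $(A_0,A_1)_{\theta,2}$. Then $X$ is superreflexive and continuously
included in $A_0$, and the standard interpolation inequality gives
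$\|x\|_X\le D_0\|x\|_{A_0}^{1-\theta}\|x\|_{A_1}^\theta$ on $A_1$. Take
for $J$ a suitable multiple of the quotient mapping. The last assertion
holds because $\rho(y,0)=\|y\|$.
\end{proof}


\section{A counterexample in a twisted Hilbert space}

The Kalton--Peck mapping \cite{KP} multiplies each coordinate $b(s)$ of
a vector $b$ by $\log(\|b\|/|b(s)|)$. We need a variant of it on
$c_{00}(T)$ which can be composed with the unbounded mapping $\pi$. In
view of Lemma~\ref{L:tree}(d), its values should be uniformly small and
supported in boundedly many paths. This will be achieved by means of a
maximal function.

For nodes $s\preceq t$, the set $I(s,t)=\{r:s\preceq r\preceq t\}$ is
called a {\em segment}. For $b\in c_{00}(T)$ and $s\in T$, put
\[
M_b(s)=\max\bigl\{\|b\one_{I(s,t)}\|:\ t\in T,\ s\preceq t\bigr\}.
\]
Clearly $|b(s)|\le M_b(s)\le\|b\|$, the function $M_b$ is finitely
supported, and $M_b(s')\le M_b(s)$ whenever $s\preceq s'$.

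\begin{lemma}\label{L:max}
If $a,b\in c_{00}(T)$ and $|b|\le a$, then
\[
\sum_{b(s)\ne0}b(s)^2\log^2\frac{M_a(s)}{M_b(s)}\le\|a\|^2 .
\]
\end{lemma}

\begin{proof}
Let $U$ be a finite union of paths containing the support of $a$. We
partition $U$ into segments as follows. At each step, take a minimal
element $s$ of the part of $U$ which is not yet covered, choose $t\in U$
with $s\preceq t$ and $M_a(s)=\|a\one_{I(s,t)}\|$, and add the segment
$I(s,t)$. The covered part always remains a union of paths, so each new
segment is disjoint from it.

Let $I=\{s_1\prec\dots\prec s_r\}$ be one of these segments. Put
$A=\|a\one_I\|^2$ and $\sigma_i=\sum_{l=i}^r b(s_l)^2$, with
$\sigma_{r+1}=0$. If $b(s_i)\ne0$, then
\[
0<\sigma_i\le M_b(s_i)^2\le M_a(s_i)^2\le M_a(s_1)^2=A,
\]
and therefore
\[
b(s_i)^2\log^2\frac{M_a(s_i)}{M_b(s_i)}
\le\frac{\sigma_i-\sigma_{i+1}}4\log^2\frac A{\sigma_i}
\le\frac14\int_{\sigma_{i+1}}^{\sigma_i}\log^2\frac Ax\,dx .
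\]
As $\int_0^A\log^2(A/x)\,dx=2A$, the contribution of $I$ is at most
$\frac12\|a\one_I\|^2$. Now sum over the segments.
\end{proof}

\begin{proposition}\label{P:omega}
For each $L\in\N$ there are $k\in\N$ and a homogeneous mapping
$\Omega\colon c_{00}(T)\to c_{00}(\omega_1)$ such that:
\begin{enumerate}
\item[(a)] $\|\Omega b\|\le(L+1)\|b\|$ for all $b$;
\item[(b)] $\|\Omega(b+b')-\Omega b-\Omega b'\|\le10(\|b\|+\|b'\|)$ for
all $b,b'$;
\item[(c)] $\langle\one_{[t]},\Omega\one_{\widehat t}\,\rangle\ge
(L-\frac12)k$ for every $t\in T$ with $|t|=k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=e^{-L}$ and $\eta=\delta^4/18$, and fix an integer
$k\ge(\delta\eta)^{-2}$. For $b\in c_{00}(T)$, let $\phi_b(s)=0$ if
$b(s)=0$, and
\[
\phi_b(s)=\max\Bigl\{0,\ \min\Bigl\{\log\frac{M_b(s)}{\delta\|b\|},\
\log\frac{\eta\|b\|}{|b(s)|}\Bigr\}\Bigr\}
\]
otherwise. Define $Kb=b\,\phi_b$ and $\Omega b=\pi(Kb)$. Both mappings
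are homogeneous. We shall repeatedly use the inequality
\begin{equation}\label{E:xlog}
x\log(y/x)\le y\qquad(x,y>0).
\end{equation}
Together with $0\le\phi_b\le L$, it gives
\begin{equation}\label{E:K}
\|Kb\|\le L\|b\|,\qquad\|Kb\|_\infty\le\eta\|b\|.
\end{equation}
Moreover,
\begin{equation}\label{E:supp}
\text{$Kb$ is supported in a union of at most $\delta^{-2}$ paths.}
\end{equation}
Indeed, $Kb$ vanishes outside the finite set
$\{s:M_b(s)>\delta\|b\|\}$, which is the union of the paths of its
maximal elements. These elements are pairwise incomparable, so segments
starting at different ones are disjoint. Each of them is the first node
of a segment $I$ with $\|b\one_I\|^2>\delta^2\|b\|^2$, and
\eqref{E:supp} follows. Now (a) is a consequence of \eqref{E:K},
\eqref{E:supp} and Lemma~\ref{L:tree}(d).

To prove (b), put $a=|b|+|b'|$, and let $h$ be any of $b$, $b'$, $b+b'$.
Then $|h|\le a$, and wherever $h(s)\ne0$ we have
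\[
|\phi_h(s)-\phi_a(s)|\le
\log\frac{M_a(s)}{M_h(s)}+\log\frac{a(s)}{|h(s)|}+\log\frac{\|a\|}{\|h\|}.
\]
Multiply by $|h(s)|$ and take the $\ell_2$-norm. By Lemma~\ref{L:max}
and \eqref{E:xlog}, each of the three terms contributes at most $\|a\|$.
Thus $\|Kh-h\phi_a\|\le3\|a\|$. Since $h\phi_a$ is linear in $h$, the
vector $v=K(b+b')-Kb-Kb'$ satisfies
\[
\|v\|\le9\|a\|\le9(\|b\|+\|b'\|).
\]
By \eqref{E:K} and \eqref{E:supp}, we have
$\|v\|_\infty\le2\eta(\|b\|+\|b'\|)$, and $v$ is supported in a union of
at most $3\delta^{-2}$ paths. As $9\delta^{-4}\cdot2\eta=1$,
Lemma~\ref{L:tree}(d) gives $\|\pi v\|\le10(\|b\|+\|b'\|)$, which is
(b).

Finally, let $|t|=k$ and $b=\one_{\widehat t}$. Then $\|b\|=\sqrt k$,
and $M_b$ takes the values $\sqrt k,\sqrt{k-1},\dots,1$ along
$\widehat t$. Since $\log(\eta\sqrt k)\ge L$, the minimum in the
definition of $\phi_b$ equals its first term. Hence
\[
\langle\one_{[t]},\Omega b\rangle=\sum_{s\preceq t}\phi_b(s)
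\ge\sum_{i=1}^k\Bigl(L+\frac12\log\frac ik\Bigr)
=kL+\frac12\log\frac{k!}{k^k}\ge kL-\frac k2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T:twisted}
Let $Y$ be the $\ell_2$-sum of a sequence of copies of
$\ell_2(\omega_1)$, and consider the continuous convex function
\[
f(y)=\sum_{n=1}^\infty\|y_n\|^{2n},\qquad y=(y_n)\in Y.
\]
There is a Banach space $X$, containing $Y$ isometrically, such that
$X/Y$ is isomorphic to $\ell_2(\omega_1)$ and $f$ has no continuous
convex, continuous quasiconvex or d.c.\ extension to $X$.
\end{theorem}

\begin{proof}
For $L\in\N$, take $k_L$ and $\Omega_L$ from Proposition~\ref{P:omega}.
Let $X_L$ be the space $\ell_2(T)\times\ell_2(\omega_1)$ with the norm
\[
\|(y,u)\|_L=\max\Bigl\{\|u\|,\
\sup_{b\in c_{00}(T),\,\|b\|\le1}
\bigl|\langle y,b\rangle-\langle u,\Omega_Lb\rangle\bigr|\Bigr\}.
\]
By Proposition~\ref{P:omega}(a), this norm is equivalent to
$\|y\|+\|u\|$, so it is complete. Clearly $\|(y,0)\|_L=\|y\|$.
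Proposition~\ref{P:omega}(b) and Lemma~\ref{L:kalton}, applied to
$b\mapsto\langle u,\Omega_Lb\rangle$, show that
\begin{equation}\label{E:lift}
\text{for each $u$ there is $y$ with $\|(y,u)\|_L\le80\|u\|$.}
\end{equation}

Let $X$ be the $\ell_2$-sum of the spaces $X_L$. Taking the second
coordinates defines an operator $X\to\ell_2(\N\times\omega_1)$, which is
onto by \eqref{E:lift}. Its kernel is isometric to $\ell_2(\N\times T)$.
We identify this kernel with $Y$ by letting $\ell_2(\N\times T_n)$ be
the $n$-th summand of $Y$. Thus $X/Y$ is isomorphic to
$\ell_2(\omega_1)$.

We apply Lemma~\ref{L:crit} to the null sequence $p_n(y)=\|y_n\|$. Given
$R>0$, fix $L\ge80R+81$, put $k=k_L$, and work in the summand $X_L$. Let
\[
x_\alpha=\Bigl(0,-\frac{\sqrt k}{80}\one_{\{\alpha\}}\Bigr)
\qquad(\alpha<\omega_1).
\]
Let $S\subset\omega_1$ be uncountable and $n\in\N$. By
Lemma~\ref{L:tree}(a), there is $t\in T_n$ with $|t|=k$ and
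$[t]\subset S$. The vector $u=\one_{[t]}/(80\sqrt k)$ has norm $1/80$,
so \eqref{E:lift} gives $y$ with $\|(y,u)\|_L\le1$. Then
\[
(y,0)=\frac1k\sum_{\alpha\in[t]}x_\alpha+(y,u)
\in\conv\{x_\alpha:\alpha\in S\}+B_X .
\]
The unit vector $b=\one_{\widehat t}/\sqrt k$ is supported in $T_n$.
Hence, by Proposition~\ref{P:omega}(c),
\[
p_n\bigl((y,0)\bigr)\ge\langle y,b\rangle\ge\langle u,\Omega_Lb\rangle-1
\ge\frac{L-\frac12}{80}-1\ge R .
\]
So $(*)$ holds, and the theorem follows.
\end{proof}

Rosenthal \cite{R} proved that operators with values in a $c_0$-sum of a
sequence of spaces $\ell_\infty(\Gamma)$ extend from $Y$ to $X$ whenever
$X/Y$ is separable. This is the tool behind the proof of (A) in
\cite{BMV}. Unlike Sobczyk's theorem, it has no analogue for reflexive
$X$.

\begin{corollary}\label{C:twisted}
The space $X$ of Theorem~\ref{T:twisted} is superreflexive and has
density $\aleph_1$. Every weak$^*$-null sequence in $Y^*$ extends to a
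weak$^*$-null sequence in $X^*$, but some operator from $Y$ into
$c_0(\ell_\infty(\omega_1))$ has no extension to $X$.
\end{corollary}

\begin{proof}
Both $Y$ and $X/Y$ have density $\aleph_1$ and are superreflexive, so
the same holds for $X$ (see \cite{ELP} for superreflexivity). The
assertion about sequences holds in every weakly compactly generated
space \cite[Proposition~2.2]{CT}. Finally, let
$i\colon\ell_2(\omega_1)\to\ell_\infty(\omega_1)$ be a linear isometric
embedding. If the operator $y\mapsto(iy_n)_n$ had an extension
$x\mapsto(A_nx)_n$ with values in $c_0(\ell_\infty(\omega_1))$, then
$\sum_n\|A_nx\|^{2n}$ would be a continuous convex extension of $f$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] Since $Y$ and $X/Y$ are isomorphic to Hilbert spaces, $X$
has type $p$ for every $p<2$ \cite{ELP}. This cannot be improved to
type~$2$. Indeed, by Maurey's theorem \cite{M}, a Hilbert subspace of a
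space of type~$2$ is complemented.
\item[(b)] The space $X$ is an $\ell_2$-sum of a sequence of spaces,
each isomorphic to $\ell_2(\omega_1)$. So separability of the summands
is essential in De~Bernardi's theorem (C).
\end{enumerate}
\end{remark}


\section{Extensions in superreflexive spaces}

In this section one of the spaces $Y$, $X/Y$ is prescribed. The two
constructions follow the same scheme. We use the tree $T$ to solve
approximately a system of linear equations, with an absolute bound on
the error and a polynomial bound on the solution. Then
Lemma~\ref{L:interp}, with a small $\theta$, makes the polynomial bound
harmless.

\begin{proposition}\label{P:sub}
Every nonseparable superreflexive space $E$ is isomorphic to a subspace
$Y$ of a superreflexive space $X$ such that $(X,Y)$ fails the
CE-property.
\end{proposition}

\begin{proof}
Take $(e_s,e^*_s)_{s\in T}$, $q$ and $C$ from Lemma~\ref{L:biorth}. The
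seminorms
\[
p_n(y)=\Bigl(\sum_{s\in T_n}|e^*_s(y)|^q\Bigr)^{1/q}
\]
form a null sequence on $E$. For $m\in\N$ put $N=N_m=(Cm)^q$, and for
$t\in T$ with $|t|=mN$ put
\[
y_t=\sum_{j=1}^m e_{t|(jN)} .
\]

{\it Claim.} For all $m\in\N$ and $y^*\in B_{E^*}$ there is
$w_m(y^*)\in\ell_2(\omega_1)$ such that $\|w_m(y^*)\|\le mN^2$ and
\begin{equation}\label{E:sub}
\Bigl|y^*(y_t)-\frac1N\langle\one_{[t]},w_m(y^*)\rangle\Bigr|\le3
\qquad(t\in T,\ |t|=mN).
\end{equation}

Call a node $s$ {\em heavy} if $|s|\le mN$ and $|y^*(e_s)|>1/m$. By
Lemma~\ref{L:biorth}(b), there are at most $N$ heavy nodes. So the union
$U$ of their paths has at most $mN^2$ elements. Define
\[
v(s)=y^*(e_{s|(jN)})\quad
\text{if $s\in U$, $j\ge1$ and $jN<|s|\le(j+1)N$,}
\]
and $v(s)=0$ at all other nodes. Put $w_m(y^*)=\pi v$. Since $|v|\le1$,
we have $\|\pi v\|\le mN^2$.

Fix $t$ with $|t|=mN$, and write $\lambda_j=y^*(e_{t|(jN)})$. There is
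an integer $0\le h\le mN$ with
$\widehat t\cap U=\{t|i:1\le i\le h\}$. Then
\[
\frac1N\sum_{s\preceq t}v(s)=\sum_{j=1}^m\mu_j\lambda_j,
\]
where $\mu_j\in[0,1]$ is the proportion of the integers in
$(jN,(j+1)N]$ which do not exceed $h$. Let $j_0=\lfloor h/N\rfloor$. For
$j<j_0$ we have $\mu_j=1$. For $j>j_0$ the node $t|(jN)$ is not in $U$,
so $|\lambda_j|\le1/m$. The term $j=j_0$, if present, has
$|\lambda_j|\le1$. Consequently,
\[
\Bigl|y^*(y_t)-\frac1N\sum_{s\preceq t}v(s)\Bigr|
\le\sum_{j=1}^m(1-\mu_j)|\lambda_j|\le2 .
\]
On the other hand, $\langle\one_{[t]},\pi v\rangle$ is the sum of $v(s)$
over all $s\in U$ with $\tp(s)\in[t]$. By Lemma~\ref{L:tree}(c), the
path of each heavy node contains at most one such $s$ outside
$\widehat t$. So this sum differs from $\sum_{s\preceq t}v(s)$ by at
most $N$, and the Claim follows.

Let $H=\ell_2(\N\times\omega_1)$. The mapping
\[
w\colon B_{E^*}\to H,\qquad
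w(y^*)=\bigl(m^{-2}N_m^{-2}\,w_m(y^*)\bigr)_{m\in\N},
\]
has bounded range. Apply Lemma~\ref{L:interp} with
$\theta=1/(2q(2q+3))$, and identify $E$ with $Y=J(E\times\{0\})$. For
$|t|=mN$, put $u_t=m^2N\one_{\{m\}\times[t]}$. Then $\rho(y_t,u_t)\le3$
by \eqref{E:sub}, and
\[
\|y_t\|+\|u_t\|\le m+m^3N^2\le2C^{2q}m^{2q+3}.
\]
By \eqref{E:interp}, there is a constant $D_1$, independent of $m$ and
$t$, such that
\[
\|J(y_t,u_t)\|\le r_m:=D_1m^{1/(2q)} .
\]

Given $R>0$, fix $m$ with $m^{1/q}/r_m\ge R$, and put
\[
x_\alpha=-r_m^{-1}m^3N^2J(0,\one_{\{(m,\alpha)\}})\qquad(\alpha<\omega_1).
\]
For an uncountable $S$ and $n\in\N$, Lemma~\ref{L:tree}(a) gives
$t\in T_n$ with $|t|=mN$ and $[t]\subset S$. The point
\[
y:=r_m^{-1}J(y_t,0)=\frac1{mN}\sum_{\alpha\in[t]}x_\alpha+r_m^{-1}J(y_t,u_t)
\]
belongs to $Y$ and to $\conv\{x_\alpha:\alpha\in S\}+B_X$, and
$p_n(y)=m^{1/q}/r_m\ge R$. Lemma~\ref{L:crit} applies.
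\end{proof}

\begin{proposition}\label{P:quot}
For every nonseparable superreflexive space $E$ there are a
superreflexive space $X$ and a subspace $Y$ such that $X/Y$ is
isomorphic to $E$ and $(X,Y)$ fails the CE-property.
\end{proposition}

\begin{proof}
Take $(e_\alpha,e^*_\alpha)_{\alpha<\omega_1}$, $q$ and $C$ from
Lemma~\ref{L:biorth}. For $k\in\N$ and $z\in B_E$, the set
$A=\{\alpha:|e^*_\alpha(z)|>1/k\}$ has at most $(Ck)^q$ elements. Define
$d_k(z)\in\ell_2(P)$ by
\[
d_k(z)(\alpha,\beta)=
\begin{cases}
e^*_\beta(z)&\text{if $\alpha,\beta\in A$ and $[c(\alpha,\beta)]\cap A=\emptyset$;}\\
0&\text{otherwise.}
\end{cases}
\]
Then $\|d_k(z)\|\le2(Ck)^q$. Also $d_k(e_\alpha)=0$ for each $\alpha$,
because in that case $A$ has at most one element.

For $t\in T$ put $z^*_t=\sum_{\alpha\in[t]}e^*_\alpha$ and
$P_t=P\cap[t]^2$, and let $k=|t|$. By Lemma~\ref{L:tree}(b), a pair
$(\alpha,\beta)\in P_t$ falls under the first case above exactly when
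$\alpha=\min([t]\cap A)$ and $\beta\in A$. Thus
$\langle\one_{P_t},d_k(z)\rangle$ is the sum of $e^*_\beta(z)$ over all
$\beta\in[t]\cap A$ except the least one. That one contributes at most
$2$ to $|z_t^*(z)|$, and $[t]\setminus A$ contributes at most $1$. Hence
\begin{equation}\label{E:quot}
\bigl|z^*_t(z)-\langle\one_{P_t},d_k(z)\rangle\bigr|\le3
\qquad(z\in B_E,\ |t|=k).
\end{equation}

Let $H=\ell_2(\N\times P)$. The mapping
\[
w\colon B_E\to H,\qquad w(z)=\bigl(k^{-q-1}d_k(z)\bigr)_{k\in\N},
\]
has bounded range. Apply Lemma~\ref{L:interp} to the space $E^*$, whose
dual is $E$, with $\theta=1/(3q(q+2))$. We get a superreflexive space
$W$ and an operator $J\colon E^*\oplus H\to W$. For $|t|=k$, put
\[
u_t=k^{q+1}\one_{\{k\}\times P_t},\qquad h_t=J(z^*_t,u_t).
\]
We have $\|z_t^*\|\le2k$, $\|u_t\|\le k^{q+2}$ and, by \eqref{E:quot},
$\rho(z_t^*,u_t)\le3$. So \eqref{E:interp} yields a constant $D_1$ with
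\begin{equation}\label{E:ht}
\|h_t\|\le D_1|t|^{1/(3q)}\qquad(t\in T).
\end{equation}

Let $X=W^*$, let $Q\colon X\to E$ be the adjoint of
$z^*\mapsto J(z^*,0)$, and put $Y=\ker Q$. By the first inequality in
\eqref{E:interp}, for each $z\in B_E$ the formula
\[
\xi_z\bigl(J(z^*,u)\bigr)=z^*(z)-\langle u,w(z)\rangle
\]
defines an element $\xi_z\in B_X$. It satisfies $Q\xi_z=z$, so $X/Y$ is
isomorphic to $E$. Moreover, by \eqref{E:quot} and since
$w(e_\alpha)=0$,
\begin{equation}\label{E:xi}
|\xi_z(h_t)|\le3,\qquad\text{and}\qquad
\xi_{e_\alpha}(h_t)=1\ \text{ for }\alpha\in[t].
\end{equation}

Let us check that
\[
p_n(y)=\sup_{t\in T_n}|t|^{-2/(3q)}\,|y(h_t)|
\]
defines a null sequence on $Y$. By \eqref{E:ht}, $p_n\le D_1\|\cdot\|$.
Fix $y\in Y$. Since $Qy=0$, there is $v\in H$ with
$y(J(z^*,u))=\langle u,v\rangle$ for all $z^*$ and $u$. Let $P^n$ be the
set of those $(\alpha,\beta)\in P$ for which $c(\alpha,\beta)$ has label
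$n$. These sets are pairwise disjoint, and $P_t\subset P^n$ for
$t\in T_n$ by Lemma~\ref{L:tree}(b). Treating separately the nodes with
$|t|>k_0$ and those with $|t|\le k_0$, we get for every $k_0\in\N$
\[
p_n(y)\le\max\bigl\{D_1k_0^{-1/(3q)}\|y\|,\
k_0^{q+2}\|v\one_{\N\times P^n}\|\bigr\}.
\]
Letting $n\to\infty$ and then $k_0\to\infty$ shows that $p_n(y)\to0$.

Given $R>0$, fix $k$ so large that $\lambda:=k^{1/q}/C$ satisfies
$k^{-2/(3q)}(\lambda-3)\ge R$, and put
$x_\alpha=\lambda\xi_{e_\alpha}$. For an uncountable $S$ and $n\in\N$,
choose $t\in T_n$ with $|t|=k$ and $[t]\subset S$. By
Lemma~\ref{L:biorth}(b) and H\"older's inequality,
$\|\sum_{\alpha\in[t]}e_\alpha\|\le Ck^{1-1/q}$. Hence
$z:=\frac\lambda k\sum_{\alpha\in[t]}e_\alpha$ lies in $B_E$. The point
\[
y:=\frac1k\sum_{\alpha\in[t]}x_\alpha-\xi_z
\]
belongs to $Y$ and to $\conv\{x_\alpha:\alpha\in S\}+B_X$. By
\eqref{E:xi}, $y(h_t)\ge\lambda-3$, so $p_n(y)\ge R$.
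Lemma~\ref{L:crit} applies again.
\end{proof}

\begin{theorem}\label{T:super}
For a superreflexive Banach space $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is separable.
\item[(ii)] Every couple $(X,Y)$ with $X$ superreflexive and $Y$
isomorphic to $E$ has the CE-property.
\item[(iii)] Every couple $(X,Y)$ with $X$ superreflexive and $X/Y$
isomorphic to $E$ has the CE-property.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(iii)$ is the result (A) quoted in the Introduction.

$(i)\Rightarrow(ii)$ is (B). (By \cite{L}, $Y$ lies in a separable
complemented subspace of $X$. Extend to this subspace by (A), and
compose with the projection.)

$(ii)\Rightarrow(i)$ and $(iii)\Rightarrow(i)$ are
Propositions~\ref{P:sub} and~\ref{P:quot}, respectively.
\end{proof}


\section{Extensions in reflexive spaces}

In a general reflexive space the estimates of Lemma~\ref{L:biorth}(b)
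are not available. When the quotient is prescribed, weak compactness can
take their place. We use two classical results. By Grothendieck's
theorem \cite{G}, for compact $K$, every bounded pointwise compact
subset of $C(K)$ is weakly compact. By the theorem of Davis, Figiel,
Johnson and Pe\l czy\'nski \cite{DFJP}, every relatively weakly compact
subset of a Banach space $V$ is contained in the image of $B_X$ under an
operator from some reflexive space $X$ into $V$. The nonlinear lifting
by maxima in the next proof is in the spirit of \cite{AL}.

\begin{theorem}\label{T:refl}
For a reflexive Banach space $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is separable.
\item[(ii)] Every couple $(X,Y)$ with $X$ reflexive and $X/Y$ isomorphic
to $E$ has the CE-property.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is again (A).

$(ii)\Rightarrow(i)$. Let $E$ be nonseparable, and take the system of
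Lemma~\ref{L:biorth} indexed by $\Gamma=\N\times\omega_1$. Call a finite
set $G\subset\omega_1$ {\em $m$-good} if
$\conv\{e_{m,\alpha}:\alpha\in G\}$ meets $\frac1mB_E$. Finite supersets
of $m$-good sets are $m$-good, and $\emptyset$ is not $m$-good. By
Lemma~\ref{L:biorth}(a) and Mazur's theorem,
\begin{equation}\label{E:mazur}
\text{if $\alpha_1<\alpha_2<\dots$, then some
$\{\alpha_1,\dots,\alpha_j\}$ is $m$-good.}
\end{equation}
Let $\mathcal A_n$ be the family of all sets $\{m\}\times[t]$, where
$m\in\N$, $t\in T_n$, and $[t]$ is $m$-good while
$[t]\setminus\{\tp(t)\}$ is not. Let $K$ be the closure of
$\bigcup_n\mathcal A_n$ in the compact space $\{0,1\}^\Gamma$ of all
subsets of $\Gamma$.

Every $A\in K$ is finite. Indeed, each finite subset of $A$ lies in a
member of $\bigcup_n\mathcal A_n$. So if $A$ were infinite, it would
contain points $(m,\alpha_i)$ with a fixed $m$ and
$\alpha_1<\alpha_2<\dots$. Take $j$ as in \eqref{E:mazur}, and a member
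$\{m\}\times[t]$ of $\bigcup_n\mathcal A_n$ with
$\alpha_1,\dots,\alpha_{j+1}\in[t]$. Then $[t]\setminus\{\tp(t)\}$ is
$m$-good, a contradiction.

For $z\in B_E$ and $A\in K$, put
\[
\tau_z(A)=\max_{\gamma\in A}\bigl(e^*_\gamma(z)\bigr)^+
-\max_{\gamma\in A}\bigl(e^*_\gamma(z)\bigr)^-,
\]
where a maximum over $\emptyset$ is $0$. Then $|\tau_z|\le2$. By
Lemma~\ref{L:biorth}(a), $\tau_z$ is a uniform limit of functions
depending on finitely many coordinates, so $\tau_z\in C(K)$. Since each
$A\in K$ is finite, $z\mapsto\tau_z(A)$ is weakly continuous on $B_E$.
Hence $\{\tau_z:z\in B_E\}$ is pointwise compact, and therefore weakly
compact. It follows that $\{(\tau_z,z):z\in B_E\}$ is a relatively
weakly compact subset of the subspace
\[
V=\Bigl\{(g,z)\in C(K)\oplus E:\ g(A)=\sum_{\gamma\in A}e^*_\gamma(z)
\ \text{ if $A\in K$, $\mathrm{card}\,A\le1$}\Bigr\}.
\]
So there are a reflexive space $X$, an operator $(\Phi,Q)\colon X\to V$
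and points $\xi_z\in B_X$ with $\Phi\xi_z=\tau_z$ and $Q\xi_z=z$ for
$z\in B_E$. Put $Y=\ker Q$. Then $X/Y$ is isomorphic to $E$.

The seminorms $p_n(y)=\sup_{A\in\mathcal A_n}|(\Phi y)(A)|$ form a null
sequence on $Y$. Otherwise there would be $y\in Y$, $\ep>0$, distinct
$n_j$ and sets $A_j\in\mathcal A_{n_j}$ with $|(\Phi y)(A_j)|\ge\ep$.
Let $A\in K$ be a cluster point of the sequence $\{A_j\}$; then
$|(\Phi y)(A)|\ge\ep$. By Lemma~\ref{L:tree}(b), two distinct points of
$\Gamma$ lie together in $A_j$ for at most one $j$. Hence $A$ has at
most one element. But $(\Phi y,0)\in V$ then gives $(\Phi y)(A)=0$, a
contradiction.

Given $R>0$, fix $m\ge R+2$ and put $x_\alpha=m\,\xi_{e_{m,\alpha}}$.
Let $S$ be uncountable and $n\in\N$. By Lemma~\ref{L:tree}(a) and
\eqref{E:mazur}, there is $t\in T_n$ with $[t]\subset S$ and
$A:=\{m\}\times[t]\in\mathcal A_n$. Choose $a_\alpha\ge0$
($\alpha\in[t]$) with sum $1$ such that
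$z:=m\sum_{\alpha\in[t]}a_\alpha e_{m,\alpha}\in B_E$. Then
\[
y:=\sum_{\alpha\in[t]}a_\alpha x_\alpha-\xi_z
\]
belongs to $Y$ and to $\conv\{x_\alpha:\alpha\in S\}+B_X$, and
\[
p_n(y)\ge(\Phi y)(A)=m-\tau_z(A)\ge R .
\]
By Lemma~\ref{L:crit}, $(X,Y)$ fails the CE-property.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] For closed subspaces of normed spaces, the CE-property is
equivalent to the extendability of all continuous quasiconvex functions
\cite{DV3}. So Theorems~\ref{T:super} and~\ref{T:refl} hold for that
property as well.
\item[(b)] We leave open whether Theorem~\ref{T:refl} remains true with
$Y$ in place of $X/Y$. The proof of Proposition~\ref{P:sub} needs a
uniform bound on the number of heavy nodes, which reflexivity alone does
not provide.
\end{enumerate}
\end{remark}


\end{document}
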